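\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Reverse Sobolev stability by rearrangement]{Stability of the reverse Sobolev inequalities on the sphere by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K\"onig's stability theorem \cite{Ko} for the reverse Sobolev inequality on $\Sph^n$, for all $s-\frac n2\in(0,1)\cup(1,2)$. The main observation is that rearranging a function with vanishing center of mass increases its dual energy by a fixed factor.

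This replaces the compactness argument of Bianchi and Egnell and yields an explicit stability constant for $s-\frac n2\in(0,1)$. The reverse Sobolev inequality and the classification of its optimizers are not assumed, but follow from the proof.
\end{abstract}

\maketitle

\section{Introduction and main results}

In all that follows $n\geq1$ is an integer, $d\omega$ is the uniform probability measure on $\Sph^n$, and
\[
\sigma:=s-\frac n2\in(0,1)\cup(1,2),\qquad p:=\frac{2n}{n-2s}=-\frac n\sigma .
\]

\subsection{The reverse Sobolev inequality}

Let $P_\ell$ be the orthogonal projection onto the space $E_\ell$ of spherical harmonics of degree $\ell$. For $u\in H^s(\Sph^n)$ put
\[
a_{2s}[u]:=\sum_{\ell\geq0}\alpha_\ell\|P_\ell u\|_2^2,\qquad
\alpha_\ell:=\frac{\Gamma(\ell+n+\sigma)}{\Gamma(\ell-\sigma)} .
\]
For $0<s<\frac n2$ this is the energy in Beckner's Sobolev inequality \cite{Be}. In our range it is indefinite. Indeed, $\alpha_\ell>0$ for $\ell\geq2$, whereas
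\[
\alpha_0<0<\alpha_1\quad\text{if }\sigma\in(0,1),\qquad
\alpha_1<0<\alpha_0\quad\text{if }\sigma\in(1,2).
\]
Extending work of Hang \cite{Ha}, Frank, K\"onig and Tang \cite{FKT} proved the reverse Sobolev inequality\footnote{With the unnormalized surface measure, as in \cite{FKT,Ko}, the constant is $\mathcal S_s=\alpha_0|\Sph^n|^{2s/n}$. Both sides of \eqref{sobolev} and the distance \eqref{d def} are then multiplied by $|\Sph^n|$, so the quotient $\mathcal E$ below is the same in both conventions.}
\begin{equation}\label{sobolev}
a_{2s}[u]\geq\alpha_0\|u\|_p^2\qquad\text{for }0<u\in H^s(\Sph^n),
\end{equation}
with equality exactly on
\[
\mathcal M:=\left\{\omega\mapsto c\,(1-\zeta\cdot\omega)^\sigma\,:\,c>0,\ \zeta\in\R^{n+1},\ |\zeta|<1\right\}.
\]

\subsection{The stability problem}

For $s<\frac n2$, the Sobolev deficit controls the squared distance to the optimizers in the energy norm. This is the theorem of Bianchi and Egnell \cite{BE}, extended to fractional orders in \cite{CFW}. Since our form $a_{2s}$ does not define a norm, K\"onig \cite{Ko} introduced the substitute
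\begin{equation}\label{d def}
\mathsf d(u):=\inf\left\{a_{2s}[u-h]\,:\,h\in\mathcal M,\ u-h\in(T_h\mathcal M)^\perp\right\},
\end{equation}
where $\perp$ refers to the bilinear form of $a_{2s}$. The stability quotient and the best stability constant are
\[
\mathcal E(u):=\frac{a_{2s}[u]-\alpha_0\|u\|_p^2}{\mathsf d(u)},\qquad
c_{BE}(s):=\inf_{0<u\in H^s(\Sph^n)\setminus\mathcal M}\mathcal E(u).
\]

For $\sigma\in(1,2)$, Gong, Yang and Zhang \cite{GYZ} found a direct argument which amounts to $c_{BE}(s)\geq1$. K\"onig \cite{Ko} showed that this is sharp, and that $c_{BE}(s)>0$ also for $\sigma\in(0,1)$. He argues by contradiction, along the lines of \cite{BE}. His proof uses the compactness of minimizing sequences for \eqref{sobolev} and a sharp inequality for functions with a zero, both from \cite{FKT}, together with Brouwer's theorem and an implicit function argument near $\mathcal M$.

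\subsection{Main result}

We prove the main theorem of \cite{Ko} in the following form. The explicit lower bound in (a) appears to be new; we do not claim that it is sharp.

\begin{theorem}\label{main}
We have $c_{BE}(s)>0$ for all $s-\frac n2\in(0,1)\cup(1,2)$. More precisely:
\begin{enumerate}[(a)]
\item If $s-\frac n2\in(0,1)$, then
\[
\frac{2s-n}{2s-n+2\pi(n+1)}\leq c_{BE}(s)\leq\frac{4s}{n+2s+2}.
\]
\item If $s-\frac n2\in(1,2)$, then $c_{BE}(s)=1$, and no function attains this infimum.
\end{enumerate}
\end{theorem}

The difficult part is the lower bound in (a). Our idea is to normalize the center of mass of the dual function $f=u^{p-1}$ instead of that of $u$. Rearranging $f$ creates a nonzero center of mass, and this raises the dual energy by a fixed factor (Lemma \ref{lemma gain}). The Cauchy--Schwarz inequality converts this gain into stability for $u$, with no distinction between functions close to $\mathcal M$ and far from it.

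Apart from standard facts on conformal maps and spherical harmonics, we quote only the conformal invariance of $a_{2s}$ and the rearrangement inequality of Baernstein and Taylor \cite{BT}. In particular, we use neither \eqref{sobolev} nor the reverse Hardy--Littlewood--Sobolev (HLS) inequality of Dou and Zhu \cite{DZ}.

Several ingredients have a history.
\begin{itemize}
\item Splitting a quadratic term off a kernel before rearranging is a device of Yan and Yao \cite{YY}, who used it for interaction energies on $\R^n$. The combination of rearrangement and conformal invariance goes back to \cite{Li,CL}.
\item Center of mass conditions are used for related purposes in \cite{Ha,FL,GYZ,Ko}. We obtain them by minimization, in the spirit of the conformal barycenter \cite{DE}.
\item For $\sigma\in(0,1)$, inequality \eqref{sobolev} was derived from the reverse HLS inequality by duality in \cite{GYZ}. The transfer of remainder terms by duality is due to Carlen \cite{Ca}.
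\item Our proof of the lower bound in (b) is that of \cite{GYZ}, and the test functions for the upper bounds are the usual ones \cite{CFW,Ko}.
\end{itemize}

\subsection{Notation}

Integrals without a domain are over $\Sph^n$ with respect to $d\omega$. We write $\overline w:=\int w$ and $\|w\|_q:=(\int|w|^q)^{1/q}$ for $q\neq0$. A function $w$ is \emph{balanced} if $\int\omega\,w(\omega)\,d\omega=0$, that is, if $P_1w=0$.

The exponent dual to $p$ is $r:=\frac p{p-1}=\frac n{n+\sigma}\in(0,1)$.

We let $\mathcal F$ be the set of measurable functions on $\Sph^n$ that lie between two positive constants. Since $s>\frac n2$, every positive $u\in H^s(\Sph^n)$ is continuous and belongs to $\mathcal F$.

\section{The distance $\mathsf d(u)$}

All we need to know about $\mathsf d(u)$ is contained in the next statement. The conformal action $u\mapsto u_\Phi$ is recalled in \eqref{actions} below.

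\begin{proposition}\label{prop distance}
Let $0<u\in H^s(\Sph^n)\setminus\mathcal M$. Then $u_\Phi$ is balanced for at least one conformal map $\Phi$, and
\begin{equation}\label{d formula}
\mathsf d(u)=\min\left\{a_{2s}[u]-\alpha_0\big(\overline{u_\Phi}\big)^2\,:\,u_\Phi\text{ is balanced}\right\}>0 .
\end{equation}
If $\sigma\in(0,1)$, then $\mathsf d(u)\leq a_{2s}[u-\overline u]$, whether or not $u$ is balanced.
\end{proposition}

\subsection{Preliminaries}

By a conformal map we mean a M\"obius transformation of $\Sph^n$. Each of them can be written as $\Phi=\Phi_\zeta\circ O$ with $O\in O(n+1)$ and $|\zeta|<1$. Here $\Phi_\zeta$ is the conformal dilation along the axis $\R\zeta$ with Jacobian
\[
J_{\Phi_\zeta}(\omega)=\bigg(\frac{\sqrt{1-|\zeta|^2}}{1-\zeta\cdot\omega}\bigg)^n .
\]
It depends smoothly on $\zeta$, and $\Phi_0=\mathrm{id}$, $\Phi_\zeta^{-1}=\Phi_{-\zeta}$. Every conformal map satisfies
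\begin{equation}\label{chord}
|\Phi(\omega)-\Phi(\omega')|^2=J_\Phi(\omega)^{1/n}J_\Phi(\omega')^{1/n}|\omega-\omega'|^2 .
\end{equation}
We use the two group actions
\begin{equation}\label{actions}
u_\Phi:=J_\Phi^{1/p}\,u\circ\Phi,\qquad f^\Phi:=J_\Phi^{1/r}\,f\circ\Phi .
\end{equation}
They preserve $\|u\|_p$ and $\|f\|_r$, respectively, and $(u_\Phi)^{p-1}=(u^{p-1})^\Phi$. The set $\mathcal M$ is the orbit of the positive constants under the first action. Finally, $a_{2s}[u_\Phi]=a_{2s}[u]$ for all $u\in H^s(\Sph^n)$; see \cite[Lemma 3]{FKT}.

\subsection{The proof of Proposition \ref{prop distance}}

For both actions, a function can be balanced by minimizing its mean.

\begin{lemma}\label{lemma balance}
Let $w\in\mathcal F$, $q\in\{p,r\}$ and $M(\Phi):=\int J_\Phi^{1/q}\,w\circ\Phi$. Then $M(\Phi_\zeta)\to\infty$ as $|\zeta|\to1$, and $M$ has a minimizer. For every minimizer $\Phi$, the function $J_\Phi^{1/q}\,w\circ\Phi$ is balanced.
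\end{lemma}

\begin{proof}
A change of variables gives
\begin{equation}\label{two forms}
M(\Phi_\zeta\circ O)=\int J_{\Phi_\zeta}^{1/q}\,w\circ\Phi_\zeta=\int J_{\Phi_{-\zeta}}^{1-1/q}\,w ,
\end{equation}
which is a smooth function of $\zeta$. One of the exponents $\frac1q$ and $1-\frac1q$ equals $\frac1p=-\frac\sigma n$. Hence
\[
M(\Phi_\zeta)\geq\frac{\inf w}{(1-|\zeta|^2)^{\sigma/2}}\int(1\pm\zeta\cdot\omega)^\sigma\,d\omega\geq\frac{\inf w}{2(1-|\zeta|^2)^{\sigma/2}} .
\]
This tends to infinity as $|\zeta|\to1$, so a minimizer $\Phi$ exists. After replacing $w$ by $J_\Phi^{1/q}\,w\circ\Phi$, the last integral in \eqref{two forms} is minimal at $\zeta=0$. Its gradient there is $-n(1-\frac1q)\int\omega\,w$, so $w$ is balanced.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop distance}]
The first assertion is part of Lemma \ref{lemma balance}.

At a constant $c>0$ we have $T_c\mathcal M=E_0\oplus E_1$. As $\alpha_0,\alpha_1\neq0$, the space $(T_c\mathcal M)^\perp$ is given by $P_0=P_1=0$. The linear automorphism $v\mapsto v_\Phi$ of $H^s(\Sph^n)$ preserves $\mathcal M$ and $a_{2s}$, and therefore also the constraint in \eqref{d def}. So $h=c_{\Phi^{-1}}$ is admissible in \eqref{d def} if and only if $u_\Phi$ is balanced and $c=\overline{u_\Phi}$. In that case
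\[
a_{2s}[u-h]=a_{2s}[u]-\alpha_0\big(\overline{u_\Phi}\big)^2=\sum_{\ell\geq2}\alpha_\ell\|P_\ell u_\Phi\|_2^2>0,
\]
because $u_\Phi$ is not constant. It suffices to consider $\Phi=\Phi_\zeta$, and the admissible $\zeta$ form a relatively closed subset of the unit ball. The middle expression is continuous in $\zeta$, and by Lemma \ref{lemma balance} its modulus tends to infinity as $|\zeta|\to1$. Hence the infimum is attained, and \eqref{d formula} follows.

If $\sigma\in(0,1)$, let $\Phi$ minimize $\overline{u_\Phi}$. Then $u_\Phi$ is balanced and $\overline{u_\Phi}\leq\overline u$. Since $\alpha_0<0$, we get $\mathsf d(u)\leq a_{2s}[u]-\alpha_0\overline u^2=a_{2s}[u-\overline u]$.
\end{proof}

\section{Stability via rearrangement}

We deduce Theorem \ref{main} from two propositions, one for the lower bound in (a) and one for the upper bounds. Set
\[
\kappa:=\frac{\sigma}{\pi(n+1)} .
\]

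\begin{proposition}\label{prop lower}
Let $\sigma\in(0,1)$ and $0<u\in H^s(\Sph^n)$. If $u^{p-1}$ is balanced, then
\[
a_{2s}[u]-\alpha_0\|u\|_p^2\geq\frac{\kappa}{1+\kappa}\,a_{2s}[u-\overline u].
\]
\end{proposition}

\begin{proposition}\label{prop upper}
Let $\sigma\in(0,1)\cup(1,2)$, $\ell\geq2$ and $Y\in E_\ell$ with $\|Y\|_2=1$. Then
\[
\lim_{\eps\to0}\mathcal E(1+\eps Y)=1-\frac{\alpha_1}{\alpha_\ell}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<u\in H^s(\Sph^n)\setminus\mathcal M$. By \eqref{d formula}, $\mathcal E(u_\Phi)=\mathcal E(u)$ for all conformal $\Phi$.

(a) By Lemma \ref{lemma balance} with $q=r$, we may assume that $u^{p-1}$ is balanced. Propositions \ref{prop lower} and \ref{prop distance} then give $\mathcal E(u)\geq\frac\kappa{1+\kappa}$, which is the stated lower bound. Proposition \ref{prop upper} with $\ell=2$ gives
\[
c_{BE}(s)\leq1-\frac{1-\sigma}{n+\sigma+1}=\frac{4s}{n+2s+2}.
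\]

(b) This time we may assume that $u$ itself is balanced. As $u$ is not constant, Jensen's inequality gives $\|u\|_p<\overline u$. Since $\alpha_0>0$, it follows from \eqref{d formula} that
\[
a_{2s}[u]-\alpha_0\|u\|_p^2>a_{2s}[u]-\alpha_0\overline u^2\geq\mathsf d(u).
\]
Thus $\mathcal E(u)>1$ for every $u$. On the other hand, $\alpha_\ell\to\infty$, so letting $\ell\to\infty$ in Proposition \ref{prop upper} gives $c_{BE}(s)\leq1$.
\end{proof}

\subsection{The proof of Proposition \ref{prop lower}}

In this subsection $\sigma\in(0,1)$. Consider the kernel
\[
K(t):=1-\frac1\mu\Big(\frac{1-t}2\Big)^\sigma,\qquad \mu:=\int\Big(\frac{1-\omega_{n+1}}2\Big)^\sigma d\omega .
\]
Since $x\leq x^\sigma\leq1$ on $[0,1]$, we have $\frac12\leq\mu\leq1$. Therefore
\begin{equation}\label{K bounds}
|K|\leq1\qquad\text{and}\qquad K'\geq\frac\sigma2\qquad\text{on }(-1,1).
\end{equation}
By the Funk--Hecke formula (see Appendix \ref{appendix}), $K$ represents the dual energy:
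\begin{equation}\label{b def}
b[f]:=\iint K(\omega\cdot\omega')f(\omega)f(\omega')\,d\omega\,d\omega'=\sum_{\ell\geq1}\frac{|\alpha_0|}{\alpha_\ell}\|P_\ell f\|_2^2 .
\end{equation}

For $f\in\mathcal F$, let $f^*\in\mathcal F$ be the nondecreasing function of $\omega_{n+1}$ that is equimeasurable with $f$. The inequality of Baernstein and Taylor \cite[Theorem 2]{BT} states that, for every bounded nondecreasing function $k$ on $[-1,1]$,
\begin{equation}\label{riesz}
\iint k(\omega\cdot\omega')f(\omega)f(\omega')\,d\omega\,d\omega'\leq\iint k(\omega\cdot\omega')f^*(\omega)f^*(\omega')\,d\omega\,d\omega' .
\end{equation}
The following improvement for balanced functions is the heart of the proof.

\begin{lemma}\label{lemma gain}
If $f\in\mathcal F$ is balanced, then $b[f^*]\geq(1+\kappa)\,b[f]$.
\end{lemma}

\begin{proof}
By \eqref{K bounds}, we can apply \eqref{riesz} to $k(t)=K(t)-\frac\sigma2t$. Since $\int\omega f=0$, this gives
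\[
b[f^*]-b[f]\geq\frac\sigma2\Big|\int\omega f^*\Big|^2=\frac\sigma2\Big(\int\omega_{n+1}f^*\Big)^2 .
\]
Let $m$ be the value of $f^*$ on the equator. On each of the two hemispheres, $|f^*-m|$ is a nondecreasing function of $|\omega_{n+1}|$. Chebyshev's integral inequality, applied on each hemisphere, yields
\[
\int\omega_{n+1}f^*=\int|\omega_{n+1}|\,|f^*-m|\geq\tau\,\|f-m\|_1,\qquad \tau:=\int|\omega_{n+1}| .
\]
Moreover, $b[f]=b[f-m]\leq\|f-m\|_1^2$ by \eqref{b def} and $|K|\leq1$. Hence $b[f^*]-b[f]\geq\frac\sigma2\tau^2\,b[f]$. Finally, $\frac\sigma2\tau^2\geq\kappa$ by \eqref{tau}.
\end{proof}

Conformal invariance turns this gain into the sharp reverse HLS inequality with a remainder.

\begin{lemma}\label{lemma dual}
If $f\in\mathcal F$ is balanced, then $\|f\|_r^2+(1+\kappa)\,b[f]\leq\overline f^{\,2}$.
\end{lemma}

\begin{proof}
Set
\[
I[f]:=\overline f^{\,2}-b[f]=\frac1{4^\sigma\mu}\iint|\omega-\omega'|^{2\sigma}f(\omega)f(\omega')\,d\omega\,d\omega',\qquad
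H:=\inf_{f\in\mathcal F}\frac{I[f]}{\|f\|_r^2}\geq0 .
\]
By \eqref{chord}, $I[f^\Phi]=I[f]$. So by Lemma \ref{lemma balance}, $H$ is also the infimum over balanced $f$. Rearrangement preserves $\overline f$ and $\|f\|_r$, so for balanced $f$ Lemma \ref{lemma gain} gives
\begin{equation}\label{H bound}
H\|f\|_r^2\leq I[f^*]\leq\overline f^{\,2}-(1+\kappa)\,b[f].
\end{equation}
The right side equals $(1+\kappa)I[f]-\kappa\overline f^{\,2}$, and $\overline f\geq\|f\|_r$ because $r<1$. Dividing by $\|f\|_r^2$ and taking the infimum over balanced $f$, we find $H\leq(1+\kappa)H-\kappa$. Thus $H\geq1$, and the claim follows from \eqref{H bound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lower}]
By homogeneity, let $\|u\|_p=1$. Then $f:=u^{p-1}\in\mathcal F$ is balanced and $\int uf=\|f\|_r=1$. Put
\[
B:=\frac{a_{2s}[u-\overline u]}{|\alpha_0|}=\sum_{\ell\geq1}\frac{\alpha_\ell}{|\alpha_0|}\|P_\ell u\|_2^2 .
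\]
We expand $\int uf=1$ in spherical harmonics, apply the Cauchy--Schwarz inequality twice, and then use Lemma \ref{lemma dual}:
\begin{align*}
\overline u\,\overline f&=1-\sum_{\ell\geq1}\int P_\ell u\,P_\ell f\leq1+\sqrt{B\,b[f]}\\
&\leq\Big(1+\frac B{1+\kappa}\Big)^{1/2}\big(1+(1+\kappa)\,b[f]\big)^{1/2}\leq\Big(1+\frac B{1+\kappa}\Big)^{1/2}\,\overline f .
\end{align*}
Hence $\overline u^2\leq1+\frac B{1+\kappa}$. Since $\alpha_0<0$, we conclude that
\[
a_{2s}[u]-\alpha_0\|u\|_p^2=|\alpha_0|\big(B-\overline u^2+1\big)\geq\frac\kappa{1+\kappa}\,|\alpha_0|\,B.\qedhere
\]
\end{proof}

\subsection{The proof of Proposition \ref{prop upper}}

Let $u=1+\eps Y$. We claim that, for small $\eps$, the function $u_{\Phi_\zeta}$ is balanced only for $\zeta=0$. It is balanced if and only if $V(\zeta)+\eps W(\zeta)=0$, where
\[
V(\zeta):=\int(1-\zeta\cdot\omega)^\sigma\,\omega\,d\omega,\qquad
W(\zeta):=\int(1-\zeta\cdot\omega)^\sigma\,Y(\Phi_\zeta(\omega))\,\omega\,d\omega .
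\]
The function $W$ is smooth and bounded on the open unit ball, and $W(0)=0$. Hence $|W(\zeta)|\leq C|\zeta|$ for all $|\zeta|<1$. The odd function $g(x):=(1+x)^\sigma-(1-x)^\sigma$ satisfies $g'\geq\sigma$ on $(-1,1)$. By the symmetry $\omega\mapsto-\omega$,
\[
-\zeta\cdot V(\zeta)=\frac12\int(\zeta\cdot\omega)\,g(\zeta\cdot\omega)\,d\omega\geq\frac{\sigma|\zeta|^2}{2(n+1)} .
\]
This proves the claim whenever $C|\eps|<\frac\sigma{2(n+1)}$.

Thus, for small $\eps\neq0$, the only balanced conformal images of $u$ are its images under $O(n+1)$. None of them is constant, so $u\notin\mathcal M$, and \eqref{d formula} gives $\mathsf d(u)=\alpha_\ell\eps^2$. By Taylor's formula, $\|u\|_p^2=1+(p-1)\eps^2+O(\eps^3)$. Since $(p-1)\alpha_0=\alpha_1$, we obtain
\[
a_{2s}[u]-\alpha_0\|u\|_p^2=(\alpha_\ell-\alpha_1)\eps^2+O(\eps^3),
\]
and the proposition follows. \qed

\appendix

\section{Two standard computations}\label{appendix}

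\textit{Eigenvalues.} By the Funk--Hecke formula, Rodrigues' formula and $\ell$ integrations by parts, the kernel $(1-\omega\cdot\omega')^\sigma$ acts on $E_\ell$ as multiplication by
\[
\frac{C_n}{2^\ell\,\Gamma(\ell+\frac n2)}\int_{-1}^1(1-t^2)^{\ell+\frac n2-1}\,\frac{d^\ell}{dt^\ell}(1-t)^\sigma\,dt
=C_{n,\sigma}\,\frac{\Gamma(\ell-\sigma)}{\Gamma(\ell+n+\sigma)}=\frac{C_{n,\sigma}}{\alpha_\ell},
\]
with constants independent of $\ell$; compare \cite{FL}. The first equality is a beta integral. The kernel $1-K(\omega\cdot\omega')$ is the multiple of this kernel that has eigenvalue $1$ on $E_0$, so its eigenvalue on $E_\ell$ is $\alpha_0/\alpha_\ell$. For $\sigma\in(0,1)$ we have $\alpha_0<0$, and \eqref{b def} follows.

\textit{The constant $\tau$.} If $G$ is a standard Gaussian vector in $\R^{n+1}$, polar coordinates give
\begin{equation}\label{tau}
\sqrt{2/\pi}=\mathbb E|G_{n+1}|=\tau\,\mathbb E|G|\leq\tau\sqrt{n+1}.
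\end{equation}

\end{document}
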